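\documentclass[conference]{IEEEtran}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{url,cite}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A geometric entropy power inequality for integer-valued random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shannon's entropy power inequality (EPI) says that the variance of the Gaussian distribution of equal entropy is superadditive over independent continuous random variables. On the integers, Haghighatshoar, Abbe and Telatar proved a universal bound $H(X+X')-H(X)\ge g(H(X))$ for i.i.d.\ $X,X'$, and the optimal gap is known to approach half a bit at high entropy. We show that Shannon's statement holds for all independent integer-valued random variables, with no error term, once the Gaussian distribution is replaced by the geometric one. The resulting explicit function $g$ is asymptotically optimal at both low and high entropy, and is at least three quarters of the optimum at every entropy. Conditional entropies and overlapping sums are covered without loss. The results are limits of an EPI for the spectrum of a Gaussian kernel, which holds for arbitrary real random variables and is an equality for Gaussians at every bandwidth.
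\end{abstract}

\section{Introduction}
The entropy power $e^{2h(X)}/(2\pi e)$ of a real random variable with differential entropy $h(X)$ is the variance of a Gaussian with the same entropy. The EPI of Shannon \cite{shannon} and Stam \cite{stam} asserts that it is superadditive: for independent $X,X'$,
\begin{align}\label{epi}
e^{2h(X+X')}\ge e^{2h(X)}+e^{2h(X')}.
\end{align}
In particular, adding an independent copy raises the entropy by at least $\frac12\ln2$, or half a bit. Versions for overlapping sums were proved in \cite{abbn,mb,mg}.

For the Shannon entropy $H$ on $\mZ$, constants already violate \eqref{epi}. One line of work therefore restricts the distributions. Harremo\"es and Vignat \cite{hv} treated symmetric binomials. Woo and Madiman \cite{wm} proved that $e^{2H}-1$ is superadditive when the summands are uniform on finite sets, and Gavalakis \cite{gav} obtained bounds with exponentially small error for i.i.d.\ log-concave summands. A second line changes the entropy power or the addition. Johnson and Yu \cite{jy} used thinning and the parameter of the Poisson distribution of equal entropy, and showed that this parameter is not superadditive. Guha, Shapiro and Garc\'ia-Patr\'on \cite{gsg} used the \emph{mean} of the geometric distribution of equal entropy, with a beam splitter in place of addition. Their conjecture is a case of the entropy photon-number inequality, for which a proof recently appeared \cite{epni}.

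For ordinary addition and arbitrary distributions, Tao \cite{tao} proved that $H(X+X')-H(X)\ge\frac12\ln2-o(1)$ for i.i.d.\ $X,X'$ as $H(X)\to\infty$. Haghighatshoar, Abbe and Telatar \cite{hat} gave a bound that is positive at every positive entropy:
\begin{align}\label{hat}
H(X+X')-H(X)\ge g_0(H(X)).
\end{align}
Their function $g_0(c)$ is $o(c^2)$ as $c\to0$ and tends to $\frac18$ as $c\to\infty$. Tao's theorem has since been extended to longer sums by Liu \cite{liu}, and to non identically distributed summands by Wang \cite{wang}, as conjectured in \cite{ggk}. Wang's error term is of order $1/H$, and is the best explicit one for general distributions that we know of in the literature. These extensions concern high entropy only.

In this paper, the entropy power $V(X)$ of a discrete random variable is the \emph{variance} of the geometric distribution with entropy $H(X)$. We prove that
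$$V(X+X')\ge V(X)+V(X')$$
for all independent integer-valued $X,X'$. This improves \eqref{hat} at every positive entropy. It determines the first two terms of the optimal gap at low entropy, reduces the error at high entropy to $O(e^{-2H})$, and locates the optimal gap within a factor $\frac43$ over the whole range. We do not determine the optimal gap exactly; see Section \ref{open}.

The proof uses several known tools. We interpolate between $0$ and $H(X)$ by the entropy of a kernel operator, a quantity studied in learning theory \cite{bach} and, as the Holevo information of a phase, in quantum estimation \cite{hall}. Its derivative is given by the quantum de Bruijn identity of K\"onig and Smith \cite{ks}. We write the derivative as an integral of simpler Fisher informations \cite{lr} and apply the variance drop lemma \cite{abbn,mb} to each, a strategy used by Beigi and Mehrabi \cite{bm} for quantum convolution. The new ingredients are a continuous parameter standing for the number of summands, and a sharp differential inequality in this parameter (Lemmas \ref{gronwall}--\ref{growth}). No quantum EPI is used.

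{\bf Notation:} Entropies are in nats unless bits are specified, and $h_2$ is the binary entropy function in nats. We write $a\vee b$ and $a\wedge b$ for the maximum and minimum, and $a^+=a\vee0$. Throughout, $w=w(s)=s(1-s)$. The geometric distribution on $\{0,1,\dots\}$ with mean $m$ has variance $v=m(m+1)$ and entropy
$$G(v)=(m+1)\ln(m+1)-m\ln m .$$
The function $G$ is an increasing bijection of $[0,\infty]$, and $V(X)=G^{-1}(H(X))$. Finally, $g^\star(c)$ is the optimal gap, that is, the infimum of $H(X+X')-H(X)$ over i.i.d.\ $\mZ$-valued $X,X'$ of entropy $c$.

\section{Results}\label{results}
We begin with the i.i.d.\ case, which strengthens the main theorem of \cite{hat}.

\begin{thm}\label{iid}
Let $g(c)=G(2G^{-1}(c))-c$. If $X,X'$ are i.i.d.\ $\mZ$-valued random variables of finite entropy, then
$$H(X+X')-H(X)\ge g(H(X)).$$
The function $g$ is increasing and concave, $g(0)=0$, and:
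\begin{enumerate}
\item[(i)] $\frac34\, g^\star(c)\le g(c)\le g^\star(c)$ for every $c\ge0$.
\item[(ii)] As $c\to0$, $g^\star(c)-g(c)=O(c^2/\ln\frac1c)$ and
$$g(c)=c-(2\ln2+o(1))\frac{c}{\ln(1/c)} .$$
\item[(iii)] For every $c\ge0$,
$$\tfrac12\ln\big(2-\tfrac{e^2}{6}e^{-2c}\big)\le g(c)\le g^\star(c)\le\tfrac12\ln2 .$$
\end{enumerate}
\end{thm}

\begin{remark}
We have $g(c)>g_0(c)$ for all $c>0$. Indeed, $g_0(c)$ is the minimum over $x\in[0,1]$ of
$$(cx-h_2(x))\vee\tfrac18(1-x)^2\big((1-x)\vee(4x-2)^+\big)^2 .$$
Let $c=G(v)$ and $v=m(m+1)$. The first term vanishes at $x=0$ and at $x=1/(1+m)$, so
$$g_0(c)\le\frac18\wedge\frac{m^2}{2(1+m)^2}\le\frac{1\wedge m}8 .$$
On the other hand, \eqref{gint} below gives $g(c)\ge\frac{2v}{1+8v}\ge\frac29(1\wedge m)$.
\end{remark}

The summands need not have the same distribution.

\begin{thm}\label{niid}
Any two independent $\mZ$-valued random variables $X,X'$ satisfy
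\begin{align}\label{main}
V(X+X')\ge V(X)+V(X').
\end{align}
As a consequence,
\begin{align}\label{additive}
e^{2H(X+X')}\ge e^{2H(X)}+e^{2H(X')}-\frac{e^2}{6}.
\end{align}
\end{thm}

\begin{remark}
A single family shows that \eqref{main} is tight at both ends. The entropy of a Poisson variable of mean $\lambda$ is $(1+o(1))\lambda\ln\frac1\lambda$ as $\lambda\to0$, and $\frac12\ln(2\pi e\lambda)+o(1)$ as $\lambda\to\infty$. Thus $V\sim\lambda$ and $V\sim2\pi\lambda/e$, respectively. For Poisson $X,X'$, the ratio of the two sides of \eqref{main} therefore tends to $1$ when both means tend to $0$, and also when both tend to $\infty$.
\end{remark}

\begin{remark}\label{constant}
The constant $e^2/6<1.232$ in \eqref{additive} cannot be lowered to $1$, the value valid for uniform distributions \cite{wm}. For i.i.d.\ Bernoulli$(\frac1{25})$ variables, $2e^{2H(X)}-e^{2H(X+X')}>1.038$.
\end{remark}

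Conditioning does not weaken the bound.

\begin{thm}\label{cond}
Let $(X,Y)$ and $(X',Y')$ be independent pairs of $\mZ$-valued random variables, with $H(X|Y)=c$ and $H(X'|Y')=d$ finite. Then
$$H(X+X'|Y,Y')\ge G\big(G^{-1}(c)+G^{-1}(d)\big).$$
In particular, $H(X+X'|Y,Y')-c\ge g(c)$ when $c=d$.
\end{thm}

These theorems are limits of an inequality that has exact equality cases and applies to all real random variables.

\begin{definition}
Let $X$ be a real random variable with law $p$, and let $\tau\ge0$. The operator
$$(\rho_\tau f)(x)=\E\big[e^{-\tau(x-X)^2/2}f(X)\big]$$
on $L^2(p)$ is positive and has trace one. The \emph{kernel entropy} of $X$ is $S_\tau(X)=-\tr(\rho_\tau\ln\rho_\tau)$, and $V_\tau(X)=G^{-1}(S_\tau(X))$.
\end{definition}

If $X$ takes finitely many values, then $S_0(X)=0$ and $S_\tau(X)\to H(X)$ as $\tau\to\infty$, because $\rho_\tau$ tends to the diagonal matrix with entries $p(x)$.

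\begin{thm}\label{kernel}
Let $X_1,\dots,X_k$ be independent real random variables with sum $Z$, and write $X_C=\sum_{j\in C}X_j$. Let $\cC$ be a family of nonempty subsets of $\{1,\dots,k\}$, with weights $\gamma_C>0$ such that $\sum_{C\ni j}\gamma_C\le1$ for all $j$. Then, for every $\tau>0$,
\begin{align}\label{subset}
V_\tau(Z)\ge\sum_{C\in\cC}\gamma_CV_\tau(X_C).
\end{align}
Equality holds if the $X_j$ are Gaussian and $\sum_{C\ni j}\gamma_C=1$ for all $j$. Inequality \eqref{subset} also holds with $V$ in place of $V_\tau$ for independent discrete random variables in any torsion-free abelian group.
\end{thm}

\begin{remark}
Take the $X_j$ discrete and i.i.d., and give each set of size $k-1$ the weight $1/(k-1)$. It follows that $V(X_1+\dots+X_k)/k$ is nondecreasing in $k$. Since $G(v)=1+\frac12\ln v+o(1)$ as $v\to\infty$, this is a non-asymptotic form of the monotonicity conjectured in \cite{tao} and proved in \cite{liu}.
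\end{remark}

\section{Proof techniques}
This section states the lemmas and derives the theorems from them. Most of the lemmas are proved in the appendices.

\subsection{EPI for i.i.d.\ random variables}
We construct a quantity $S_\tau(X;n)$, for real $n>0$, which equals $S_\tau(X)$ at $n=1$ and is at most $S_\tau(X+X')$ at $n=2$. We then show that it grows with $n$ at least as fast as $G(nV_\tau(X))$. The geometric distribution enters through the first identity below.

\begin{lemma}\label{geometric}
The function $G$ has the following properties.
\begin{enumerate}
\item[(a)] $G(v)=\int_0^{1/2}\ln(1+v/w)\,ds$.
\item[(b)] $\ln G'(v)$ is convex in $v$ and concave in $\ln v$.
\item[(c)] $e^{2G(u+v)}\ge e^{2G(u)}+e^{2G(v)}-e^2/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app_iid}.
\end{proof}

Through Lemma \ref{growth}, the variables $X$ and $X_j$ take finitely many real values. The complex space $L^2(p)$ is then finite-dimensional, and we take its inner product to be linear in the second argument. Let $\psi_t(x)=e^{itx}$, a unit vector in $L^2(p)$, and let $T_\tau\sim N(0,\tau)$. Then $\rho_\tau$ is the expectation of the orthogonal projection onto $\psi_{T_\tau}$. It is positive definite for $\tau>0$, since the $\psi_t$ span $L^2(p)$.

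For a linear operator $L$ on $L^2(p)$, not necessarily self-adjoint, put
$$\ell_L(t)=\langle\psi_t,L\psi_t\rangle,\qquad a_L(t)=\|L\psi_t-\ell_L(t)\psi_t\|^2 .$$
One may view $L$ as an estimator with mean $\ell_L$ and two variances, $a_L$ and $a_{L^*}$. For $\tau,\alpha,\beta>0$, define
\begin{align}
Q_\tau(L)&=\E\big[(|\ell_L|^2+\alpha a_L+\beta a_{L^*})(T_\tau)\big],\nonumber\\
J_\tau(\alpha,\beta)&=\max_L\big\{2\re\E\,\ell_L'(T_\tau)-Q_\tau(L)\big\},\label{J}\\
I_\tau(\alpha,\beta)&=\int_0^\tau J_r(\alpha,\beta)\,dr .\nonumber
\end{align}
Formula \eqref{J} is the variational form of a Fisher information. Averaging $n$ independent estimators divides the variances by $n$, which suggests the definition
$$S_\tau(X;n)=\int_0^{1/2}I_\tau\Big(\frac sn,\frac{1-s}n\Big)\,ds .$$
We write $D=-\alpha\partial_\alpha-\beta\partial_\beta$. On the integrand, $D$ acts as $n\partial_n$.

\begin{lemma}\label{basic}
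The function $I_\tau$ is continuously differentiable on $(0,\infty)^2$, and $0\le DI_\tau\le I_\tau$. It is symmetric, convex in $(\alpha,\beta)$, and concave in $(1/\alpha,1/\beta)$.
\end{lemma}
\begin{proof}
See Appendix \ref{app_iid}.
\end{proof}

\begin{lemma}\label{debruijn}
$S_\tau(X;1)=S_\tau(X)$.
\end{lemma}
\begin{proof}
See Appendix \ref{app_iid}.
\end{proof}

\begin{lemma}\label{sum}
In the setting of Theorem \ref{kernel}, let $\theta_C>0$ satisfy $\sum_C\theta_C=1$. Then
$$S_\tau(Z)\ge\sum_{C\in\cC}\theta_C\,S_\tau(X_C;\gamma_C/\theta_C).$$
In particular, $S_\tau(X+X')\ge S_\tau(X;2)$ for i.i.d.\ $X,X'$.
\end{lemma}
\begin{proof}
See Appendix \ref{app_niid}.
\end{proof}

What remains concerns a single random variable. We use two lower bounds on $DI_\tau$. One comes from the concavity in Lemma \ref{basic}. The other is a Cram\'er--Rao bound integrated along the heat flow.

\begin{lemma}\label{gronwall}
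$DI_\tau\ge1-e^{-I_\tau}$ on $(0,\infty)^2$.
\end{lemma}
\begin{proof}
See Appendix \ref{app_iid}.
\end{proof}

The two bounds are combined by the following calculus lemma. Both inequalities in \eqref{two} are equalities for $y=\ln(1+v/w)$ and $z=v/(w+v)$.

\begin{lemma}\label{scalar}
Let $y:(0,\frac12]\to[0,\infty)$ be nonincreasing and continuously differentiable, with $y'(\frac12)=0$ and $\int_0^{1/2}y\,ds=G(v)$, where $0<v<\infty$. If a continuous function $z$ satisfies
\begin{align}\label{two}
z\ge1-e^{-y}\quad\text{and}\quad z\ge-\frac{w}{w'}\,y'
\end{align}
on $(0,\frac12)$, then $\int_0^{1/2}z\,ds\ge vG'(v)$.
\end{lemma}
\begin{proof}
See Appendix \ref{app_iid}.
\end{proof}

\begin{lemma}\label{growth}
$S_\tau(X;n)\ge G(nV_\tau(X))$ for all real $n\ge1$.
\end{lemma}
\begin{proof}
We may assume $S_\tau(X)>0$. Let
$$y_n(s)=I_\tau\Big(\frac sn,\frac{1-s}n\Big),\qquad z_n=n\,\partial_ny_n .$$
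By Lemma \ref{basic}, $0\le z_n\le y_n$. Hence $y_n\le ny_1$ and $0\le\partial_ny_n\le y_1$ for $n\ge1$. Since $y_1$ is integrable by Lemma \ref{debruijn}, we may differentiate $S_\tau(X;n)$ under the integral sign. Writing $S_\tau(X;n)=G(v(n))$, we have $0<v(n)<\infty$ and
\begin{align}\label{ode}
nv'(n)\,G'(v(n))=\int_0^{1/2}z_n\,ds .
\end{align}

We check the hypotheses of Lemma \ref{scalar} for $y_n,z_n$. Symmetry of $I_\tau$ gives $y_n'(\frac12)=0$, and Lemma \ref{gronwall} gives $z_n\ge1-e^{-y_n}$. Fix $s<\frac12$, and let $A=-\partial_\alpha I_\tau$ and $B=-\partial_\beta I_\tau$ at the point $(\frac sn,\frac{1-s}n)$. Then
$$ny_n'=B-A,\qquad nz_n=sA+(1-s)B .$$
A symmetric convex function $f$ satisfies $(x_1-x_2)(\partial_1f-\partial_2f)\ge0$, and a symmetric concave function satisfies the reverse inequality. Applying this in the coordinates $(\alpha,\beta)$ and $(1/\alpha,1/\beta)$ gives
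$$A\ge B,\qquad s^2A\le(1-s)^2B .$$
Thus $y_n'\le0$, and
$$n(w'z_n+wy_n')=(1-s)^2B-s^2A\ge0 .$$
Lemma \ref{scalar} and \eqref{ode} now give $nv'(n)\ge v(n)$. Therefore $v(n)\ge nv(1)=nV_\tau(X)$.
\end{proof}

To compare $g$ with $g^\star$, we need two examples.

\begin{lemma}\label{examples}
For every $c\ge0$ there are i.i.d.\ $\mZ$-valued $X,X'$ of entropy $c$ with $H(X+X')-c\le\frac12\ln2$. Moreover, if $c=h_2(\epsilon)$, then $g^\star(c)\le c-2\epsilon(1-\epsilon)\ln2$.
\end{lemma}
\begin{proof}
See Appendix \ref{app_iid}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{iid}}]
If $X$ has finite support, Lemmas \ref{sum} and \ref{growth} give $S_\tau(X+X')\ge G(2V_\tau(X))$. Letting $\tau\to\infty$ yields $H(X+X')\ge G(2V(X))$, which is the asserted inequality. In general, let $E_R=\{|X|\le R,\,|X'|\le R\}$. Given $E_R$, the variables are i.i.d.\ with finite support, and
$$H(X+X')\ge\pp(E_R)\,H(X+X'|E_R).$$
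Since $\pp(E_R)\to1$ and $H(X|E_R)\to H(X)$, the inequality passes to the limit. In particular, $g\le g^\star$.

Write $c=G(v)$. By Lemma \ref{geometric}(a),
\begin{align}\label{gint}
g(c)=\int_0^{1/2}\ln\frac{w+2v}{w+v}\,ds ,
\end{align}
so $g$ is increasing and $g(0)=0$. Its derivative $2G'(2v)/G'(v)-1$ is nonincreasing by Lemma \ref{geometric}(b), so $g$ is concave. Part (iii) follows from Lemma \ref{geometric}(c) with $u=v$ and from Lemma \ref{examples}.

For (ii), we have $G(v)=v\ln\frac ev+O(v^2\ln\frac1v)$ as $v\to0$. Hence $v\sim c/\ln\frac1c$ and
$$g(c)=c-2v\ln2+O(v^2\ln\tfrac1v).$$
Choose $\epsilon<\frac12$ with $h_2(\epsilon)=c$. Since $h_2(\epsilon)=\epsilon\ln\frac e\epsilon+O(\epsilon^2)$, we get $\epsilon\sim v$, and then $\epsilon=v+O(v^2)$ by the mean value theorem. Lemma \ref{examples} gives $g^\star(c)\le c-2v\ln2+O(v^2)$, which proves (ii).

For (i), put $x=c/\ln2$. Tops{\o}e \cite{topsoe} proved that $h_2(\epsilon)/\ln2\le(4\epsilon(1-\epsilon))^{1/\ln4}$. As $\ln4<\frac32$, Lemma \ref{examples} gives $g^\star(c)/\ln2\le x-\frac12x^{3/2}$ for $x\le1$. This concave function lies below its tangents at $0,\frac19,\frac49,1$. Together with (iii), this shows for all $x\ge0$ that $g^\star(c)/\ln2$ is at most
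$$b(x)=\min\Big\{x,\ \frac{3x}4+\frac1{108},\ \frac x2+\frac2{27},\ \frac{x+1}4,\ \frac12\Big\}.$$
Because $g$ is concave and increasing, it suffices to verify $g(c)/\ln2\ge\frac34b(x)$ at the four corners of $b$. For each corner, the table gives a $v$ such that, in bits, $G(v)<x$ and $G(2v)-G(v)>\frac34b(x)$. The last three columns are rounded.
\begin{center}
\begin{tabular}{ccccc}
$x$ & $v$ & $G(v)$ & $G(2v)-G(v)$ & $\frac34b(x)$\\[1pt]\hline
$1/27$ & $0.0039$ & $0.0367$ & $0.0288$ & $0.0278$\\
$7/27$ & $0.044$ & $0.2549$ & $0.1616$ & $0.1528$\\
$19/27$ & $0.2$ & $0.7019$ & $0.3244$ & $0.3194$\\
$1$ & $0.375$ & $0.9930$ & $0.3844$ & $0.3750$
\end{tabular}
\end{center}
Monotonicity of $g$ finishes the verification.
\end{proof}

\subsection{EPI for non-i.i.d.\ random variables}
Since $n$ need not be an integer in Lemma \ref{growth}, unequal entropies only require a suitable choice of the weights $\theta_C$. The next two lemmas handle approximation and the equality case.

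\begin{lemma}\label{approx}
Suppose that \eqref{subset} holds for every $\tau>0$ whenever the $X_j$ take finitely many real values. Then it holds for all independent real random variables. It also holds with $V$ in place of $V_\tau$ for independent discrete random variables in a torsion-free abelian group.
\end{lemma}
\begin{proof}
See Appendix \ref{app_niid}.
\end{proof}

\begin{lemma}\label{gaussian}
If $X$ is Gaussian, then $V_\tau(X)=\tau\Var X$.
\end{lemma}
\begin{proof}
See Appendix \ref{app_niid}.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{niid} and \ref{kernel}}]
By Lemma \ref{approx}, we may assume that the $X_j$ take finitely many real values. Let $v_C=V_\tau(X_C)$ and $v=\sum_C\gamma_Cv_C$. Discard the sets with $v_C=0$; if none remains, there is nothing to prove.

Lemma \ref{sum}, applied to a single set $C$ with both weights equal to $1$, gives $V_\tau(Z)\ge v_C$. We may therefore assume that $v_C\le v$ for all $C$. Take $\theta_C=\gamma_Cv_C/v$, so that $\gamma_C/\theta_C=v/v_C\ge1$. By Lemmas \ref{sum} and \ref{growth},
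$$S_\tau(Z)\ge\sum_C\theta_C\,G\Big(\frac v{v_C}\,v_C\Big)=G(v).$$
This is \eqref{subset}, and the equality case follows from Lemma \ref{gaussian}. Two singletons of weight $1$ give \eqref{main}, and Lemma \ref{geometric}(c) then gives \eqref{additive}.
\end{proof}

\subsection{Conditional EPI}
The conditional inequality rests on the convexity of our lower bound in each entropy separately.

\begin{proof}[{\bf Proof of Theorem \ref{cond}}]
Let $F(c,d)=G(u+v)$, where $c=G(u)$ and $d=G(v)$. The derivative $\partial_cF=G'(u+v)/G'(u)$ is nondecreasing in $u$, because $\ln G'$ is convex. So $F$ is convex in $c$, and by symmetry in $d$. Let $q,q'$ be the laws of $Y,Y'$, and let $c_j=H(X|Y=j)$ and $d_l=H(X'|Y'=l)$. Theorem \ref{niid} and two applications of Jensen's inequality give
\begin{align*}
H(X+X'|Y,Y')&\ge\sum_{j,l}q_jq'_lF(c_j,d_l)\\
&\ge\sum_lq'_lF(c,d_l)\ge F(c,d).\qedhere
\end{align*}
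\end{proof}

\begin{remark}
In \cite{hat}, a lossless passage to conditional entropies is derived from the conjecture that the set of triples $(H(X+X'),H(X),H(X'))$, with $X,X'$ independent, has convex closure. That conjecture is false. The set contains $(0,0,0)$ and, by Lemma \ref{examples}, points $(c+O(1),c,c)$ with $c\to\infty$. Convexity would put $(1,1,1)$ in the closure, whereas $F$ is continuous and $F(1,1)>1$.
\end{remark}

\section{Open problems}\label{open}
\subsection{The exact gap}
Theorem \ref{kernel} gives the exact minimum of $S_\tau(X+X')$ for prescribed $S_\tau(X)$ and $S_\tau(X')$. Its Gaussian extremizers are not discrete, however, and for Shannon entropy we obtain only $g\le g^\star\le\frac43g$, with $g^\star/g\to1$ at both ends. The value of $g^\star(c)$ at a fixed $c>0$ is left open. We also make no claim that the error term in Theorem \ref{iid}(iii) has the optimal order.

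\subsection{The additive constant}
By Theorem \ref{niid} and Remark \ref{constant}, the smallest constant that can replace $e^2/6$ in \eqref{additive} lies between $1.038$ and $1.232$. We do not know its value.

\appendices
\section{EPI for i.i.d.\ random variables}\label{app_iid}

\begin{proof}[{\bf Proof of Lemma \ref{geometric}}]
(a) If $v=m(m+1)$, then $w+v=(m+s)(m+1-s)$. Hence
$$\int_0^{1/2}\ln\Big(1+\frac vw\Big)ds=\int_0^1\ln\frac{m+s}s\,ds=G(v).$$

(b) The derivative $G'(v)=\int_0^{1/2}(w+v)^{-1}ds$ is an integral of log-convex functions, so it is log-convex. Next put $m=1/(e^{2r}-1)$. Then $v=1/(4\sinh^2r)$ and $G'(v)=2r\tanh r$, so
$$-\frac{d\ln G'}{d\ln v}=\frac12\Big(\frac{\tanh r}r+\frac1{\cosh^2r}\Big).$$
The right side decreases with $r$, and so increases with $v$.

(c) Since $\int_0^1\ln w\,ds=-2$, we have
$$M(v):=e^{2G(v)}=e^2\exp\int_0^1\ln(w+v)\,ds .$$
A geometric mean lies between the harmonic and arithmetic means. Thus $M(v)\le e^2(v+\frac16)$ and $M'(v)=M(v)\int_0^1(w+v)^{-1}ds\ge e^2$. It follows that
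$$M(u+v)-M(u)\ge e^2v\ge M(v)-e^2/6 .$$
This is the claim.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{basic}}]
Since $|\ell_L(t)|^2+a_L(t)=\|L\psi_t\|^2$, we have $Q_\tau(L)\ge(1\wedge\alpha)\tr(\rho_\tau L^*L)$. Thus $Q_\tau$ is a positive definite quadratic form on a finite-dimensional space. The maximizer in \eqref{J} is therefore unique, and both it and $J_\tau$ are smooth in $(\tau,\alpha,\beta)\in(0,\infty)^3$. At the maximizer,
\begin{equation}\label{envelope}
\begin{gathered}
J_\tau=Q_\tau(L),\qquad-\partial_\alpha J_\tau=\E\,a_L(T_\tau),\\
-\partial_\beta J_\tau=\E\,a_{L^*}(T_\tau).
\end{gathered}
\end{equation}
So $-\alpha\partial_\alpha J_\tau$ and $-\beta\partial_\beta J_\tau$ are nonnegative, and their sum is at most $J_\tau$.

Adding a multiple of the identity to $L$ adds a constant to $\ell_L$ and leaves $\ell_L'$, $a_L$, $a_{L^*}$ unchanged. In particular, the maximizer satisfies $\E\,\ell_L(T_\tau)=0$. For any $L$ and fixed $t$, we may also replace $L$ by $L-\ell_L(t)$ in the formula $\ell_L'(t)=\langle\partial_t\psi_t,L\psi_t\rangle+\langle L^*\psi_t,\partial_t\psi_t\rangle$. This gives
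$$|\ell_L'|\le\sqrt{\E X^2}\,(\sqrt{a_L}+\sqrt{a_{L^*}}),$$
whence $J_\tau\le(\alpha^{-1}+\beta^{-1})\E X^2$ for all $\tau$. By dominated convergence, $I_\tau$ is continuously differentiable, its derivatives can be taken under the integral sign, and $0\le DI_\tau\le I_\tau$.

Replacing $L$ by $L^*$ conjugates $\ell_L$, so $J_\tau$ is symmetric. It is convex in $(\alpha,\beta)$, being a maximum of affine functions. If $q$ is a nonnegative quadratic form, then $q(L)/\xi$ is jointly convex in $L$ and $\xi>0$. The expression maximized in \eqref{J} is thus jointly concave in $(L,1/\alpha,1/\beta)$, and its maximum over $L$ is concave in $(1/\alpha,1/\beta)$. All three properties pass to $I_\tau$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{debruijn}}]
Let $K$ be multiplication by $x$ on $L^2(p)$. Fix $\tau>0$ and use an orthonormal eigenbasis of $\rho=\rho_\tau$, with eigenvalues $\lambda_j>0$. For $(\alpha,\beta)=(s,1-s)$,
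\begin{align*}
Q_\tau(L)&=s\tr(\rho L^*L)+(1-s)\tr(\rho LL^*)\\
&=\sum_{j,l}(s\lambda_l+(1-s)\lambda_j)|L_{jl}|^2,\\
\E\,\ell_L'(T_\tau)&=\tr(i[K,\rho]L)=i\sum_{j,l}(\lambda_j-\lambda_l)K_{lj}L_{jl}.
\end{align*}
Maximizing entry by entry, we obtain
$$J_\tau(s,1-s)=\sum_{j,l}\frac{(\lambda_j-\lambda_l)^2|K_{jl}|^2}{s\lambda_l+(1-s)\lambda_j}.$$
The kernel of $\rho_\tau$ shows that $\partial_\tau\rho=-\frac12[K,[K,\rho]]$. Therefore
\begin{align*}
\partial_\tau S_\tau(X)&=\tfrac12\tr\big([K,[K,\rho]]\ln\rho\big)\\
&=\frac12\sum_{j,l}|K_{jl}|^2(\lambda_j-\lambda_l)(\ln\lambda_j-\ln\lambda_l)\\
&=\frac12\int_0^1J_\tau(s,1-s)\,ds .
\end{align*}
The function $S_\tau(X)$ is continuous at $\tau=0$ and vanishes there. Integrating in $\tau$ and using Tonelli's theorem and the symmetry of $J_\tau$ proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{gronwall}}]
Fix $\alpha,\beta,\tau$. Let $L$ be the maximizer in \eqref{J}, and put $\ell=\ell_L$ and $q=\alpha a_L+\beta a_{L^*}$. These are finite linear combinations of functions $e^{i\xi t}$ with $\xi$ real, so the differentiations below are justified. Let $P_rf(b)=\E f(b+T_r)$ be the heat semigroup.

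For any operator $M$ and any $r>0$, testing \eqref{J} on complex multiples of $M$ gives
$$|\E\,\ell_M'(T_r)|^2\le J_r\,Q_r(M).$$
Let $U_b$ be multiplication by $e^{ibx}$, which is unitary and maps $\psi_t$ to $\psi_{t+b}$. Choose $M=U_b^*LU_b-P_r\ell(b)$. Then $\ell_M(t)=\ell(b+t)-P_r\ell(b)$ and $(\alpha a_M+\beta a_{M^*})(t)=q(b+t)$. Hence, at every point $b$,
\begin{align}\label{cr}
|P_r\ell'|^2\le J_r\big(P_r|\ell|^2-|P_r\ell|^2+P_rq\big).
\end{align}
We now use the usual semigroup interpolation of a variance. For $0\le r\le\tau$, let
$$W(r)=P_\tau(|\ell|^2+q)(0)-P_{\tau-r}\big(|P_r\ell|^2\big)(0).$$
The heat equation gives $W'(r)=P_{\tau-r}(|P_r\ell'|^2)(0)$. Applying $P_{\tau-r}$ to \eqref{cr} yields $W'(r)\le J_rW(r)$, and so $W(0)\ge e^{-I_\tau}W(\tau)$.

By \eqref{envelope}, $W(0)=P_\tau q(0)=DJ_\tau$. Since $P_\tau\ell(0)=0$, we also have $W(\tau)=Q_\tau(L)=J_\tau$. Thus
$$DJ_\tau\ge e^{-I_\tau}J_\tau=\partial_\tau(1-e^{-I_\tau})$$
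for every $\tau>0$, and it remains to integrate in $\tau$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{scalar}}]
Integrals without limits are over $(0,\frac12)$. Put
$$\phi=w(e^y-1),\qquad\hat\phi(s)=\min_{s\le r\le1/2}\phi(r),$$
and let $\hat y=\ln(1+\hat\phi/w)$ and $\delta=y-\hat y\ge0$. The function $\hat\phi$ is continuous and nondecreasing. We first show that
\begin{align}\label{step1}
\int z\ge\int(1-e^{-\hat y})+\int\delta .
\end{align}
Where $\delta=0$, the integrands compare pointwise by the first bound in \eqref{two}. Let $(s_1,s_2)$ be a component of the open set $\{\delta>0\}$. Then $\delta(s_2)=0$, and $\hat\phi$ is constant on $(s_1,s_2]$. With $\kappa=w/w'$, it follows that $-\kappa\hat y'=1-e^{-\hat y}$ on $(s_1,s_2)$. The second bound in \eqref{two} becomes
$$z\ge1-e^{-\hat y}-\kappa\delta' .$$
We have $\kappa\ge0$ and $\kappa'=1+2w/(w')^2\ge1$. For $s_1<r_1<r_2<s_2$, integration by parts therefore gives
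$$\int_{r_1}^{r_2}z\ge\int_{r_1}^{r_2}(1-e^{-\hat y}+\delta)-\kappa(r_2)\delta(r_2).$$
The last term tends to $0$ as $r_2\to s_2$. This is clear if $s_2<\frac12$. If $s_2=\frac12$, it holds because $\kappa$ has a simple pole there and $\delta(\frac12)=\delta'(\frac12)=0$. Letting $r_1\to s_1$ and $r_2\to s_2$, and summing over the components, proves \eqref{step1}.

Next we show that $\hat y$ is nonincreasing. Let $s<s'$, and choose $r\ge s$ with $\hat\phi(s)=\phi(r)$. If $r\ge s'$, then $\hat\phi(s)=\hat\phi(s')$, and so $\hat y(s)\ge\hat y(s')$. If $r<s'$, then $\hat y(s)\ge y(r)\ge y(s')\ge\hat y(s')$.

Write $\eta_u=\ln(1+u/w)$, and choose $u\in[0,v]$ with $\int\hat y=G(u)=\int\eta_u$. The continuous functions $\hat y$ and $\eta_u$ must agree at some point $s_0$. Since $\hat\phi$ is nondecreasing, $\hat y\le\eta_u$ to the left of $s_0$ and $\hat y\ge\eta_u$ to the right. By the convexity of $e^{-x}$ and the monotonicity of $\hat y$,
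$$e^{-\eta_u}-e^{-\hat y}\ge e^{-\hat y}(\hat y-\eta_u)\ge e^{-\hat y(s_0)}(\hat y-\eta_u).$$
The right side integrates to zero, so $\int(1-e^{-\hat y})\ge\int(1-e^{-\eta_u})$. Finally, since $\eta_v\ge\eta_u\ge0$,
$$\int\delta=\int(\eta_v-\eta_u)\ge\int(e^{-\eta_u}-e^{-\eta_v}).$$
Inserting these two bounds in \eqref{step1} gives
$$\int z\ge\int(1-e^{-\eta_v})=\int\frac v{w+v}=vG'(v),$$
as required.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{examples}}]
The case $c=0$ is trivial. Let $p(j)$ be proportional to $e^{-rj^2}$ on $\mZ$. As $r$ ranges over $(0,\infty)$, the entropy takes every positive value. The probability that $(X+X',X-X')=(j,l)$ is proportional to $e^{-rj^2/2}e^{-rl^2/2}$ if $j\equiv l\pmod2$, and is zero otherwise. So the sum and the difference are i.i.d.\ given their common parity $B$, and
$$2H(X)=H(B)+2H(X+X'|B)=2H(X+X')-H(B).$$
The gap is thus $\frac12H(B)\le\frac12\ln2$.

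For Bernoulli$(\epsilon)$ variables, $H(X|X+X')=2\epsilon(1-\epsilon)\ln2$. The second claim follows from $H(X+X')=2H(X)-H(X|X+X')$.
\end{proof}

\section{EPI for non-i.i.d.\ random variables}\label{app_niid}

\begin{proof}[{\bf Proof of Lemma \ref{sum}}]
We first recall the variance drop lemma \cite{mb}. If each $f_C$ is a complex mean-zero function of $(X_j)_{j\in C}$, then
\begin{align}\label{drop}
\E\Big|\sum_C\theta_Cf_C\Big|^2\le\sum_C\frac{\theta_C^2}{\gamma_C}\,\E|f_C|^2 .
\end{align}
To see this, let $\Delta_jf=\E[f|X_1,\dots,X_j]-\E[f|X_1,\dots,X_{j-1}]$. By independence, $\Delta_jf_C=0$ for $j\notin C$. Since $\sum_{C\ni j}\gamma_C\le1$, the Cauchy--Schwarz inequality gives
$$\Big|\sum_C\theta_C\Delta_jf_C\Big|^2\le\sum_C\frac{\theta_C^2}{\gamma_C}|\Delta_jf_C|^2 .$$
Taking expectations and summing over $j$ proves \eqref{drop}, as martingale differences are orthogonal.

Let $\cK_C$ be the $L^2$ space of functions of $(X_j)_{j\in C}$, and let $\cK$ be that of all $k$ variables, so that $\cK=\cK_C\otimes\cK_{C^c}$. Let $L_C$ be any operator on the subspace of $\cK_C$ formed by the functions of $X_C$. Extend it by zero on the orthogonal complement in $\cK_C$, and tensor with the identity, to obtain an operator $\tilde L_C$ on $\cK$. Then
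$$\tilde L_Ce^{itZ}=(\ell_{L_C}(t)+f_C)\,e^{itZ},$$
where $f_C=e^{-itX_C}(L_C\psi_t)(X_C)-\ell_{L_C}(t)$. Note that $\E f_C=0$ and $\E|f_C|^2=a_{L_C}(t)$.

Let $\Pi$ be the orthogonal projection of $\cK$ onto the functions of $Z$, and let $L=\Pi\sum_C\theta_C\tilde L_C$, restricted to those functions. The projection $\Pi$ fixes $e^{itZ}$ and does not increase norms. Together with \eqref{drop}, this gives
$$\ell_L=\sum_C\theta_C\ell_{L_C},\qquad a_L\le\sum_C\frac{\theta_C^2}{\gamma_C}\,a_{L_C}.$$
The construction commutes with taking adjoints, so the same bound relates $a_{L^*}$ to the $a_{L_C^*}$. By convexity, $|\ell_L|^2\le\sum_C\theta_C|\ell_{L_C}|^2$.

Insert $L$ in \eqref{J} and maximize over each $L_C$. With superscripts indicating the random variable, we get
$$J^Z_\tau(\alpha,\beta)\ge\sum_C\theta_C\,J^{X_C}_\tau\Big(\frac{\theta_C}{\gamma_C}\alpha,\frac{\theta_C}{\gamma_C}\beta\Big).$$
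Now set $(\alpha,\beta)=(s,1-s)$, integrate in $\tau$ and $s$, and apply Lemma \ref{debruijn} to $Z$. The special case corresponds to two singletons with $\gamma_C=1$ and $\theta_C=\frac12$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{approx}}]
We begin with the discrete statement. Finitely many elements of a torsion-free abelian group generate a copy of $\mZ^d$, which is isomorphic to a subgroup of $\mR$. For finite supports, the statement thus follows by letting $\tau\to\infty$. In general, choose finite sets $F_{j,R}$ increasing to the support of $X_j$, and let $E_R$ be the event that $X_j\in F_{j,R}$ for all $j$. The $X_j$ remain independent given $E_R$, and $H(Z)\ge\pp(E_R)H(Z|E_R)$. By Fatou's lemma, $\liminf_RH(X_C|E_R)\ge H(X_C)$. So the inequality passes to the limit.

For the real statement, fix $\tau$ and define unit vectors $\varphi_x$ in the space of square-summable sequences by
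$$\varphi_x(j)=e^{-\tau x^2/2}\frac{(\sqrt\tau x)^j}{\sqrt{j!}},\qquad j\ge0 .$$
They satisfy $\langle\varphi_x,\varphi_{x'}\rangle=e^{-\tau(x-x')^2/2}$. Let $\omega_X$ be the expectation of the projection onto $\varphi_X$. The map $\Gamma f=\E[f(X)\varphi_X]$ satisfies $\Gamma^*\Gamma=\rho_\tau$ and $\Gamma\Gamma^*=\omega_X$. Hence $S_\tau(X)$ is the von Neumann entropy of $\omega_X$. Moreover, $\sum_jj(\omega_X)_{jj}=\tau\E X^2$.

We use three standard facts \cite{wehrl}. On positive operators of trace one, the von Neumann entropy is concave, it is lower semicontinuous in trace norm, and it is continuous on each set where $\sum_jj\omega_{jj}$ is bounded.

If the $X_j$ are bounded, round them to finer and finer grids. The operators $\omega_Z$ and $\omega_{X_C}$ converge in trace norm and the second moments stay bounded, so \eqref{subset} follows by continuity. In general, condition on $E_R=\{\max_j|X_j|\le R\}$, and write $S_\tau(\,\cdot\,|E_R)$ for the kernel entropy of the conditional law. Concavity gives $S_\tau(Z)\ge\pp(E_R)S_\tau(Z|E_R)$, and lower semicontinuity gives $\liminf_RS_\tau(X_C|E_R)\ge S_\tau(X_C)$. Letting $R\to\infty$ proves \eqref{subset}.
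\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{gaussian}}]
By Mehler's formula, the eigenvalues of a Gaussian kernel with respect to a Gaussian measure form a geometric sequence \cite[Sec.~4.3.1]{rw}. Since $\tr\rho_\tau=1$, they are the probabilities of a geometric distribution, whose variance is $v=V_\tau(X)$. The sum of their squares is $(1+4v)^{-1/2}$. With $X'$ an independent copy of $X$, this sum also equals
$$\tr\rho_\tau^2=\E\,e^{-\tau(X-X')^2}=(1+4\tau\Var X)^{-1/2}.$$
Hence $v=\tau\Var X$.
\end{proof}

\end{document}
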